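\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator{\LIM}{LIM}
\DeclareMathOperator{\re}{Re}
\newcommand{\Z}{\mathrm Z}
\newcommand{\ind}{\mathsf{ind}_{[2]}}
\newcommand{\pd}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Jj}{\mathcal J}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Qq}{\mathcal Q}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Tt}{\mathcal T}

\begin{document}

\title{Index Forms, $\eta$ Forms and the $\zeta$-Curvature\\ of Boundary Problems}
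\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Our aim is to express the curvature of the zeta connection on the determinant line bundle of a family of Dirac boundary problems through the index form and an eta form. Every well-posed boundary condition is allowed, and the operators need not have product form near the boundary.

A two-dimensional case shows what the answer looks like.

\subsection{Example: a surface with boundary}\label{surface}

Let $\Sigma$ be a compact spin surface with boundary $\mathbb R/2\pi\mathbb Z$. Couple its chiral Dirac operator to a family of unitary connections on the trivial line bundle, all data being products in a collar. The boundary operator is $A=-i\pd_w+\sum_k\alpha_ke^{ikw}$. Where $A$ is invertible, impose the APS condition $\Pi$. Theorem \ref{product} below gives
\[
F_\zeta(D_\Pi)=\ind+\sum_{k>0}\frac{d\alpha_k\wedge d\alpha_{-k}}{k}.
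\]
The first term is Quillen's K\"ahler form, an integral over $\Sigma$. The second is minus the eta form of $A$. Along a gauge orbit it is the loop group cocycle, and the two terms cancel.

\subsection{From Quillen to Piazza}

For closed fibres, the identity of forms $F_\zeta(D)=\ind$ is due to Quillen \cite{Q} and Bismut--Freed \cite{BF}. For fibres with boundary and conditions of APS type, Bismut--Cheeger \cite{BC} and Melrose--Piazza \cite{MP} showed that the index form corrected by an eta form represents the Chern character of the index bundle. Piazza \cite{P} proved the corresponding identity of 2-forms for the $b$-determinant bundle, for which the fibres are completed by cylindrical ends. Nelson \cite{N} has recently proved a holonomy theorem in that setting.

\subsection{Scott's relative formula}

Scott \cite{S} constructed a zeta connection for the boundary problem $D_P$ itself, on the compact fibres. Let $C$ be the family of orthogonal Calder\'on projections. For families of product type with $P-C$ smoothing, he proved that $F_\zeta(D_C)$ is exact and that
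\begin{equation}\label{scott}
F_\zeta(D_P)=F_\zeta(D_C)+R^{C,P}.
\end{equation}
Here $R^{C,P}$, his $R^{\mathcal K,\mathcal W}$, is a relative eta form; see \cite{S2} for the cohomological version in all degrees. The form $F_\zeta(D_C)$ is not evaluated in \cite{S}. Both terms on the right involve, through $C$, the solutions of $Df=0$ on the whole fibre.

\subsection{An absolute formula}

We show that the dependence on $C$ cancels. Let $M\to Y$ have fibres of dimension $n\ge2$. Call a form on $Y$ \emph{local} if it is the integral over $\pd M/Y$ of a density determined at each point by finite jets of the geometric data and of finitely many homogeneous terms in the symbols of the projections concerned.

The eta form $\hat\eta_P$ of \S\ref{etadef} depends only on the boundary family and on $P$. For the APS projection of an invertible boundary family it is the 2-form part of the Bismut--Cheeger form. The form $\tau$ of \S\ref{indexform} is the Chern--Simons correction for a non-product collar.

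\begin{thm}\label{general}
Let $D$ be a family of Dirac-type operators with connection as in \S\ref{fib}, and let $P$ be any smooth family of well-posed boundary projections. Then the zeta connection on $\Det D_P$ exists, and there is a local 1-form $\vartheta$ such that
\begin{equation}\label{main}
F_\zeta(D_P)=\ind+\tau-\hat\eta_P+d\vartheta\qquad\text{in }\Omega^2(Y).
\end{equation}
Moreover \eqref{scott} holds, with no product assumption, whenever $P-C$ is of trace class, that is, of order $\le-n$.
\end{thm}

For a product collar we find $\vartheta$ explicitly. Let $A$ be the boundary operator, $\delta=[\log|A|,\,\cdot\,]$, and $Q$ the projection onto $\ran C$ along $\ker P$. Only their symbols are needed, and these are defined over all of $Y$. In this case $C$ has the symbol of the APS projection. Put
\[
H(x)=\frac1{1-e^x}\log\frac{1+e^{-x}}2=\frac12-\frac38x+\cdots .
\]

\begin{thm}\label{product}
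If the family is of product type, then \eqref{main} holds with $\tau=0$ and
\begin{equation}\label{theta}
\vartheta=\res\Big((\na C+\na P)\,\delta Q-[\na P,P]\,\delta P-\big(H(\delta)\na C\big)\,Q\Big).
\end{equation}
Only the first $n$ Taylor coefficients of $H$ contribute. If in addition $P-C$ is of trace class, then $\vartheta=0$ and
\begin{equation}\label{nose}
F_\zeta(D_P)=\ind-\hat\eta_P .
\end{equation}
\end{thm}

In particular the unevaluated term in Scott's theorem is $F_\zeta(D_C)=\ind-\hat\eta_C$. One would like to omit $d\vartheta$ in all cases. This is impossible as soon as either hypothesis of \eqref{nose} is dropped.

\begin{thm}\label{sharp}
For every $n\ge2$ there exist
\begin{itemize}
\item[(a)] a family of product type, with $P-C$ of order $1-n$, for which $d\vartheta\ne0$ and \eqref{scott} is false;
\item[(b)] a family not of product type, with $P=C$, for which $d\vartheta\neq0$.
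\end{itemize}
\end{thm}

For non-product collars the proof determines $\vartheta$ by a finite symbol calculation, but we do not put it in closed form. Holonomy is not treated here.

The method is to reduce all traces to the boundary by means of the doubled resolvent of Grubb and Seeley \cite{GS,G2}. Weighted traces and their residue defects were applied to determinant bundles over closed manifolds in \cite{PR,MiP}.

\section{Fibrations of Manifolds}\label{fib}

Let $M\to Y$ be a smooth fibration with compact connected fibre $X$ and $N=\pd X\ne\emptyset$. Operators are vertical and depend smoothly on $y\in Y$. Bundles are Hermitian and are tensored with vertical half-densities, and $\gamma$ is restriction to the boundary. We shrink $Y$ whenever convenient.

\subsection{Dirac-type operators and connections}

Let $D:\Gamma(M,E^+)\to\Gamma(M,E^-)$ be of Dirac type: $D^*D$ and $DD^*$ have principal symbol $|\xi|^2$ for a vertical metric. Let $u$ be the fibrewise distance to the boundary. In a collar, identify $E^-$ with $E^+$ by the coefficient of $\pd_u$ in $D$. In a suitable unitary trivialization along $u$,
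\[
D=\pd_u+A_u,\qquad A_u^*=A_u,\qquad A:=A_0 .
\]
Indeed the skew part of $A_u$ has order zero and is removed by a gauge transformation. Fix $\phi(u)\in[0,1]$, supported in the collar and equal to $1$ near $u=0$. For a boundary section $f$ put $m_\phi f=\phi(u)f$.

A horizontal distribution and connections on $E^\pm$ give connections $\na$ on the spaces of sections. As in \cite{S}, horizontal vectors annihilate $du$ in the collar. There $\na$ is a pair of $u$-dependent connections $\na_u^\pm$ for the boundary fibration. We normalize the connection on $E^-$ by requiring $\na_0^+=\na_0^-$, and denote this boundary connection by $\na$ also. Then $\na D$ and $R=\na^2$ are first-order operators involving only vector fields tangent to $\pd M$, and $\gamma$ commutes with $\na$ and $R$. Operator-valued forms are multiplied without super signs, except inside superconnections.

\subsection{The index form}\label{indexform}

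On $E^+\oplus E^-$ put
\[
\mathsf D=\begin{pmatrix}0&D^*\\D&0\end{pmatrix},\qquad
\mathbb A_t=t^{1/2}\mathsf D+\na+t^{-1/2}\mathsf T,\qquad
\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}\ \text{in the collar}.
\]
Here $\mathsf T$ is a 2-form on $Y$ with values in odd bundle endomorphisms, equal to $\sigma\otimes T$ on $\pd M$. It may be zero. The family is of \emph{product type} if $A_u$, $\na_u^\pm$ and $\mathsf T$ are independent of $u$ in the collar. With $\LIM$ denoting the constant term as $t\to0$, define
\[
\ind=\int_{M/Y}\LIM\,\mathrm{str}\,e^{-\mathbb A_t^2}(x,x)_{[2]},
\]
using the heat kernel of any extension to closed fibres.

For $0\le\rho\le1$, evaluate $A_u,\na^\pm_u,\mathsf T$ at $(1-(1-\rho)\phi(u))u$ instead of $u$. This gives a family over $Y\times[0,1]$ whose boundary data are independent of $\rho$. It is the given family at $\rho=1$, and is of product type at $\rho=0$. If $\widetilde{\mathsf{ind}}$ is its index 2-form, put
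\begin{equation}\label{tau}
\tau=-\int_0^1\iota_{\pd_\rho}d\,\widetilde{\mathsf{ind}}\;d\rho .
\end{equation}

\subsubsection{Example: spin fibrations}

Take twisted spin Dirac operators with $n$ even and a horizontal distribution which is a product in the collar. The metric and the twisting connection are arbitrary. The Bismut superconnection has the above form, and by Bismut's theorem \cite[Ch.~10]{BGV} $\ind$ is the 2-form part of $(2\pi i)^{-n/2}\int_{M/Y}\hat A\,\mathrm{ch}$. By Stokes' theorem $\tau$ is the integral over $\pd M/Y$ of a Chern--Simons form of this integrand. It is the analogue of Gilkey's boundary term \cite{Gi}.

\section{Families of Pseudodifferential Operators}

\subsection{Regularized traces}

Put $\Lambda=2(A^2+e^{-A^2})^{1/2}$; the factor $2$ simplifies \eqref{theta}. For a classical $\psi$do $U$ on $N$, the expansion
\[
\Tr(U\Lambda^{-z})=z^{-1}\res U+\Tr^\Lambda U+O(z)
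\]
defines the noncommutative residue and the weighted trace. The residue is a trace, and is the integral of a density given by the symbol term of degree $1-n$. Neither functional changes under smoothing perturbations of $\Lambda$. The derivation $\delta=[\log\Lambda,\cdot\,]$ lowers order by one, since $\Lambda$ has scalar principal symbol. We use the standard formulae \cite{PR,PS}
\begin{gather}
\Tr^\Lambda[U,U']=\res(U\,\delta U'),\qquad
d\Tr^\Lambda U=\Tr^\Lambda\na U-\res(\na\log\Lambda\wedge U),\label{defect}\\
\fp_{z=0}\Tr U(z)=\Tr^\Lambda U(0)+\res\,\pd_z\big(U(z)\Lambda^z\big)\big|_{z=0}.\label{hol}
\end{gather}
In \eqref{hol}, $U(z)$ is a holomorphic family of classical $\psi$dos of order $m-z$, and $\fp$ is the constant Laurent coefficient of the meromorphically continued trace.

\subsection{Operators with a parameter}

Let $\mu\ge0$ and $\kappa=(1+|\xi|^2+\mu^2)^{1/2}$. For $m\in\mathbb Z$ and $\epsilon\ge0$, the class $\Ss^{m,\epsilon}$ consists of families $U_\mu$ on $N$ which are sums of two kinds of operators. The first kind have symbols $p\sim\sum p_j$ in charts, with $p_j$ homogeneous of degree $m-j$ in $(\xi,\mu)$ for $|\xi|\ge1$, and
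\[
\Big|\pd_{y,w}^\beta\pd_\xi^\alpha\pd_\mu^k\Big(p-\sum_{j<J}p_j\Big)\Big|\lesssim\langle\xi\rangle^{m+\epsilon-J-|\alpha|}\kappa^{-\epsilon-k}\qquad(J\ge0).
\]
The second kind are smoothing, with each $\langle\mu\rangle^{\epsilon+k}\pd_\mu^kU_\mu$ bounded in the space of smooth kernels. When $\epsilon>0$ we call these \emph{residual}. The weights are temperate in $\xi$ uniformly in $\mu$, so the usual symbol calculus applies and both indices add under composition. A classical $\psi$do of order $m$ independent of $\mu$ lies in $\Ss^{m,0}$. These classes are a coarse version of those in \cite{GS}.

For a function of $\mu$ define
\[
\Mm U(z)=-\frac{2\sin(\pi z/2)}{\pi z(z-1)\cdots(z-k+1)}\int_0^\infty\mu^{k-z-1}\pd_\mu^kU_\mu\,d\mu,\qquad\re z<k .
\]
By integration by parts this is independent of $k\ge1$ where it converges. With $z=2s$,
\begin{equation}\label{mellin}
\Mm\Big[\frac{\lambda^2}{\lambda^2+\mu^2}\Big]=\lambda^{-z},\qquad
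\Mm[e^{-t\mu^2}]=\frac{t^s}{\Gamma(1+s)},\qquad
\Mm[-\mu^2e^{-t\mu^2}]=\frac{t^{s-1}}{\Gamma(s)} .
\end{equation}
For operator families put $\Z(U)=\fp_{z=0}\Tr\Mm U(z)$, continuing from large $\re z<k$. Thus \emph{$\Z(U)$ depends only on the function $\Tr\pd_\mu^kU_\mu$, for any large $k$}.

\begin{lem}\label{Z}
If $U\in\Ss^{m,\epsilon}$ with $\epsilon>0$, then $\Z(U)=\Tr^\Lambda U_0+\res U^\sharp$. Here $U^\sharp$ has order $m$, and its symbol is locally determined by the homogeneous terms of $U$ and $\Lambda$. If $U$ is residual, $\Z(U)=\Tr U_0$.
\end{lem}

\begin{proof}
For $-\epsilon<\re z<k$, the integral $\int_0^\infty\mu^{k-\re z-1}\kappa^{-\epsilon-k}d\mu$ is a constant times $\langle\xi\rangle^{-\epsilon-\re z}$. Also $\Mm p_j$ is homogeneous of degree $m-j-z$. So, away from the scalar poles at odd positive integers, $\Mm U(z)$ is a holomorphic family of order $m-z$. Taking $k=1$ gives $\Mm U(0)=U_0$. Apply \eqref{hol}.
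\end{proof}

\subsection{Poisson and Calder\'on operators}

Extend $A_u$ to $u<0$ as a family of Dirac-type operators which becomes constant, attach this collar, and form the invertible double \cite[Ch.~9]{BW}. We obtain an invertible extension $\hat D$ on closed fibres $\hat X=X\cup X^-$. Extend $\na$ and $\mathsf T$ as well. Let $r^\pm,e^\pm$ denote restriction to, and extension by zero from, $X$ and $X^-$. Let $\chi=e^+r^+$. Put
\[
\Dd_\mu=\begin{pmatrix}\hat D&\mu\\\mu&-\hat D^*\end{pmatrix},\qquad
\Kk^\pm_\mu=\pm r^\pm\Dd_\mu^{-1}\gamma^*,\qquad
\Tt^\pm_\mu=\gamma\Dd_\mu^{-1}e^\pm,\qquad
\Cc_\mu=\gamma\Kk_\mu^+ .
\]
The operator $\Dd_\mu$ is invertible for all $\mu\ge0$. The $(1,1)$ block of its inverse is $\hat g_\mu=\hat D^*(\hat D\hat D^*+\mu^2)^{-1}$. By the Calder\'on--Seeley construction \cite{Se,BW}, $\Cc_\mu$ is a projection whose range and kernel are the Cauchy data of solutions on $X$ and on $X^-$. The operators $\Kk^\pm_\mu$ recover these solutions from their data, and
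\begin{equation}\label{cs}
\begin{gathered}
\Dd\Kk^\pm=0,\qquad\gamma\Kk^-=1-\Cc,\qquad r^\pm\Dd^{-1}e^\mp=\Kk^\pm\Tt^\mp,\\
\Tt^+\Dd=(1-\Cc)\gamma,\qquad\Tt^-\Dd=\Cc\gamma .
\end{gathered}
\end{equation}
At $\mu=0$ all these operators are block diagonal. Let $K$ and $\hat C$ be the first blocks of $\Kk_0^+$ and $\Cc_0$. The orthogonal projection onto $\ran\hat C$ is $C=\hat C(\hat C+\hat C^*-1)^{-1}$. Its principal symbol is $c=\frac12(1+a/|\xi|)$, where $a$ is that of $A$. For a family of product type we double $M$ itself. The data are then products on both sides of $N$, and $\hat C=C$ by Green's formula.

We regard operators such as $\na D$ and $K$ as $(1,1)$ blocks, and set
\[
V^\pm_\mu=\Tt_\mu^\pm\,\na\hat D\,\Kk^\pm_\mu .
\]
Differentiating $\Dd_0\Kk_0^\pm=0$ and using \eqref{cs} gives
\begin{equation}\label{V0}
V_0^+=-(1-\hat C)\na\hat C,\qquad V^-_0=\hat C\,\na\hat C .
\end{equation}

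\subsection{Well-posed boundary problems}

An orthogonal classical $\psi$do projection $P$ is \emph{well-posed} if its principal symbol maps $\ran c$ isomorphically onto its own range \cite{Se}. This includes the local elliptic conditions. The operator $D_P$ is $D$ on the domain $P\gamma f=0$. Its kernel and cokernel are those of $PC:\ran C\to\ran P$, and, as in \cite{S}, $\Det D_P=\Det(PC)$.

The operator $D_C$ is invertible. Put
\[
G=D_C^{-1},\qquad\Delta=D_CD_C^*,\qquad g_\mu=D_C^*(\Delta+\mu^2)^{-1},\qquad\Pp=C\oplus(1-C).
\]
Where $D_P$ is invertible, $Q=(PC)^{-1}P$ is the projection onto $\ran C$ along $\ker P$, and
\begin{equation}\label{inverse}
D_P^{-1}=(1-KQ\gamma)G,\qquad\gamma GD=(1-C)\gamma .
\end{equation}
The next two lemmas are proved in the Appendix.

\begin{lem}\label{class}
The projection $\Qq_\mu$ onto $\ran\Cc_\mu$ along $\ker\Pp$ exists for all $\mu\ge0$. The families
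\[
\Cc_\mu-\tfrac12(1+\sigma),\qquad\Qq_\mu-(1+\sigma)\Pp,\qquad V^\pm_\mu,\qquad\Tt^+_\mu\,\na D\,K,\qquad\Tt_\mu^+Dm_\phi
\]
lie in $\Ss^{0,1}$. Their homogeneous terms depend only on finite jets of the data at $\pd M$.
\end{lem}

The inverse of $\Dd_\mu$ on $X$ under the condition $\Pp\gamma=0$ is therefore $r^+\Dd_\mu^{-1}e^+-\Kk^+_\mu\Qq_\mu\Tt^+_\mu$. Taking its first block,
\begin{equation}\label{g}
g_\mu=r^+\hat g_\mu e^+-(\Kk^+_\mu\Qq_\mu\Tt^+_\mu)_{11},\qquad
\gamma g_\mu=\big((1-\Qq_\mu)\Tt^+_\mu\big)_{11}.
\end{equation}

Let $B$ be an invertible self-adjoint family with $B-A$ smoothing. Such families exist locally on $Y$. Let $\Pi_B$ be its positive spectral projection and $\varkappa=(B^2+\mu^2)^{1/2}$. A superscript $\circ$ marks the above operators formed for $\pd_u+B$ on $\mathbb R\times N$, with $\phi=1$. The inverse of $\Dd_\mu^\circ$ is convolution with
\begin{equation}\label{E}
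E_\mu(u)=\frac12e^{-|u|\varkappa}\left(\operatorname{sgn}u+\varkappa^{-1}\begin{pmatrix}B&\mu\\\mu&-B\end{pmatrix}\right).
\end{equation}

\begin{lem}\label{model}
For a family of product type, $\Cc_\mu$, $V_\mu^\pm$, $\Tt^+_\mu\na D\,K$ and $\Tt^+_\mu Dm_\phi$ differ from their cylinder versions by residual families. If $\Pi_B=C$, so does $\Qq_\mu$.
\end{lem}

In particular we recover the known fact that $C-\Pi_B$ is smoothing in the product case. Hence
\[
B_C=\tfrac12\big(C\Lambda C-(1-C)\Lambda(1-C)\big)
\]
is then an admissible choice of $B$, with positive projection $C$.

\section{Connections on the Determinant Line Bundle}

We write $\doteq$ for equality modulo local forms. The differential of a local form is local.

\subsection{The boundary connection}

Let $P_1,P_2$ be $\psi$do idempotents of order zero such that $S=P_2P_1:\ran P_1\to\ran P_2$ has invertible principal symbol. Where $S$ is invertible put
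\[
\omega^{P_1,P_2}=\Tr^\Lambda\alpha,\qquad\alpha=S^{-1}P_2(\na S)P_1 .
\]
Elsewhere replace $S$ by an invertible smoothing perturbation, adding trivial finite-dimensional summands if the index is not zero. Two such choices are related by $S'=S(1+W)$ with $W$ smoothing, and their forms differ by $d\log\det_F(1+W)$. So the forms define a connection $\na^{P_1,P_2}$ on $\Det S$. Let $R^{P_1,P_2}$ be its curvature. If $P_1-P_2$ is of trace class then so is $\alpha$, the weight plays no part, and this is the construction of \cite{S}. Put
\[
\Omega(P)=R\,(P-\tfrac12)+P\,\na P\wedge\na P .
\]

\begin{lem}\label{rel}
$R^{P_1,P_2}\doteq\Tr^\Lambda\big(\Omega(P_2)-\Omega(P_1)\big)$.
\end{lem}

\begin{proof}
The curvature of $\ran P_i$ is $R_i=P_iRP_i+P_i\na P_i\wedge\na P_i$, and
\[
P_1(\na\alpha)P_1=-\alpha\wedge\alpha+S^{-1}R_2S-R_1 .
\]
The difference $\na\alpha-P_1(\na\alpha)P_1$ is off-diagonal for $P_1$, hence a commutator with $P_1$. So $\na\alpha=\Omega(P_2)-\Omega(P_1)$ modulo commutators of operators whose symbols are locally determined. Apply \eqref{defect}.
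\end{proof}

\subsection{The eta form}\label{etadef}

Following Melrose and Piazza \cite{MP}, we use an invertible smoothing perturbation $B$ of $A$. Put $\mathbb B_t=\sigma(t^{1/2}B+t^{-1/2}T)+\na$, with $\sigma$ odd and $\sigma^2=1$. Let $\Tr_\sigma$ be the trace of the coefficient of $\sigma$. Define
\begin{equation}\label{eta}
\hat\eta(B)=\fp_{s=0}\frac1{\sqrt\pi\,\Gamma(1+s)}\int_0^\infty t^s\Tr_\sigma\big(\dot{\mathbb B}_te^{-\mathbb B_t^2}\big)_{[2]}\,dt,
\qquad\hat\eta_P=\hat\eta(B)-R^{\Pi_B,P}.
\end{equation}
We show in \S\ref{prodproof} that the continuation exists and that $\hat\eta_P$ is independent of $B$. It is therefore a global form. If $P$ differs from the APS projection by a smoothing operator, one may take $\Pi_B=P$, and then $\hat\eta_P=\hat\eta(B)$. When the integral converges at $s=0$, it is the Bismut--Cheeger integral, normalized so that its degree zero part would be $\eta/2$.

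\subsection{The zeta connection}

Scott's connection $\na^P=\na+m_\phi P(\na P)\gamma$ preserves the domain of $D_P$. Where $D_P$ is invertible, his connection form is
\[
\omega^{\zeta,P}=\fp_{s=0}\Tr(\Theta_P\Delta^{-s}),\qquad
\Theta_P=-D\,\na^P(D_P^{-1})=\big(\na D-Dm_\phi P(\na P)\gamma\big)D_P^{-1}.
\]
We use the same definition for every well-posed $P$. The trace exists for large $\re s$ because $\Theta_P\Delta^{-1/2}$ is bounded.

\begin{prop}\label{conn}
The finite parts $\omega^{\zeta,P}$ and $\beta:=\Z(\na D\,g_\mu)$ exist, and
\[
\omega^{\zeta,P}=\omega^{C,P}+\beta+\vartheta_P .
\]
Here $\vartheta_P$ is local, and is unchanged if $P$ is changed by an operator of order $\le-n$.
\end{prop}

\begin{proof}
Since $1-Q$ has range $\ker P$, we have $P\na P(1-Q)=\na P(1-Q)$. So \eqref{inverse} gives
\[
\Theta_P=(\na D+L\gamma)G,\qquad L=-\na D\,KQ-Dm_\phi\,\na P\,(1-Q).
\]
By \eqref{mellin}, $\Mm g(z)=G\Delta^{-z/2}$. Hence $\omega^{\zeta,P}=\beta+\Z(\gamma g_\mu L)$, provided both terms exist. With $\theta_\mu=\na\hat D\,\hat g_\mu$, formula \eqref{g} gives
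\begin{equation}\label{beta}
\beta=\Z(\chi\theta_\mu\chi)-\Z(\Qq_\mu V^+_\mu).
\end{equation}
The first term exists because $\Mm\theta$ is a holomorphic family of $\psi$dos on $\hat X$, so that its kernel on the diagonal continues meromorphically. The second term and $\Z(\gamma g_\mu L)$ exist by Lemmas \ref{Z} and \ref{class}.

Next, $\na D\,K=-D\na K$ and $(1-C)\na\hat C\,Q=\na C\,Q$. So by \eqref{inverse} the value of $\gamma g_\mu L$ at $\mu=0$ is
\begin{equation}\label{GL}
\gamma GL=\na C\,Q-(1-C)\na P\,(1-Q).
\end{equation}
On the other hand $\omega^{C,P}=\Tr^\Lambda\alpha$ with $\alpha=Q(\na C+\na P)C$. Using $CQ=Q$, $QC=C$ and $\na P=[[\na P,P],P]$, we obtain
\begin{equation}\label{comm}
\gamma GL-\alpha=[\na C+\na P,Q]-[[\na P,P],P]+(\text{a commutator with }C).
\end{equation}
By Lemma \ref{Z} and \eqref{defect}, the form $\vartheta_P:=\Z(\gamma g_\mu L)-\Tr^\Lambda\alpha$ is a sum of residues, and is local. All the factors have order $\le0$. A change of order $\le-n$ in $P$, and hence in $Q$, therefore leaves the symbol terms of degree $1-n$ unchanged.
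\end{proof}

Every point of $Y$ has a neighbourhood on which some finite-rank perturbation $P'$ makes $D_{P'}$ invertible. At the point itself, add the projection onto $\ran C\cap\ker P$ and subtract that onto $\ran P\cap\ker C$; then extend these subspaces smoothly inside $\ker P$ and $\ran P$. By the proposition, $\omega^{\zeta,P'}-\omega^{C,P'}$ is independent of $P'$. This is the patching condition of \cite{S}. So the zeta connection exists and equals $\na^{C,P}+\beta+\vartheta_P$. Its curvature is
\begin{equation}\label{F}
F_\zeta(D_P)=R^{C,P}+d\beta+d\vartheta_P .
\end{equation}
If $P-C$ has order $\le-n$ then $\vartheta_P=\vartheta_C$, which proves the last assertion of Theorem \ref{general}.

\section{Proofs of the Curvature Formulae}

\subsection{The form $d\beta$}

We drop the hat on $D$. Put $\mathsf r_+=(D^*D+\mu^2)^{-1}$ and $\mathsf r_-=(DD^*+\mu^2)^{-1}$ on $\hat X$. Then $\na\hat g=\mu^2\mathsf r_+\na D^*\mathsf r_--\hat g\,\na D\,\hat g$, so
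\[
\na\theta=(RD-DR)\hat g-\mu^2\,\na D\,\mathsf r_+\wedge\na D^*\mathsf r_-+\theta\wedge\theta .
\]
Apply $\Tr\chi\pd_\mu^k$ with $k$ large. Since $\na$ commutes with $\chi$, the left side becomes $d\Tr\pd^k_\mu(\chi\theta\chi)$. Each $\mu$-derivative lowers the order of a factor by one, so the trace is cyclic on every term of the Leibniz expansions below.

For $W$ with a sufficiently smooth kernel, Stokes' theorem gives
\[
\Tr(\chi DW)=\Tr(\chi WD)-\Tr(\gamma W\gamma^*).
\]
We use this with $W=R\,\pd_\mu^k\hat g$, together with $D\hat g=1-\mu^2\mathsf r_-$ and $\hat gD=1-\mu^2\mathsf r_+$. For the last term, $\chi\theta\chi\wedge\chi\theta\chi$ is a commutator, so \eqref{cs} gives
\begin{equation}\label{tt}
\Tr\pd_\mu^k(\chi\theta\wedge\theta\chi)=\Tr\pd_\mu^k\big(\chi\theta(1-\chi)\wedge\theta\chi\big)=-\Tr\pd_\mu^k(V^-\wedge V^+).
\end{equation}
With \eqref{beta}, this proves
\begin{equation}\label{three}
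d\beta=\underbrace{\Z(I_\mu)}_{\rm(I)}+\underbrace{\Z(\Omega_\mu)}_{\rm(II)}\ \underbrace{-\,d\Z(\Qq_\mu V_\mu^+)}_{\rm(III)},
\end{equation}
where
\[
I_\mu=\mu^2\chi\big(R\mathsf r_+-R\mathsf r_--\na D\,\mathsf r_+\wedge\na D^*\mathsf r_-\big),\qquad
\Omega_\mu=R\big((\Cc_\mu)_{11}-\tfrac12\big)-V_\mu^-\wedge V_\mu^+ .
\]

\medskip\noindent\underline{Term (I).} We claim that
\begin{equation}\label{I}
{\rm(I)}\doteq\ind\ \text{ in general},\qquad{\rm(I)}=\ind+\mathsf t\ \text{ for product type},
\end{equation}
where $\mathsf t=\LIM(\pi t)^{-1/2}\Tr(Te^{-tA^2})$.

We have $I_\mu=-\mu^2\int_0^\infty e^{-t\mu^2}\chi\Phi_t\,dt$ with
\[
\Phi_t=Re^{-tDD^*}-Re^{-tD^*D}+t\int_0^1\na D\,e^{-vtD^*D}\wedge\na D^*e^{-(1-v)tDD^*}dv .
\]
Volterra integrals of heat operators with differential operators inserted have diagonal expansions in powers of $t^{1/2}$, with locally computable coefficients \cite{BGV}. Also $\Phi_t$ decays exponentially as $t\to\infty$. So \eqref{mellin} gives ${\rm(I)}=\LIM\Tr(\chi\Phi_t)$.

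Write $e_v=e^{-vt\mathsf D^2}$. Duhamel's formula, with integrals over the standard simplices, gives
\[
(e^{-\mathbb A_t^2})_{[2]}=-\int e_{v_0}(R+\mathsf D\mathsf T+\mathsf T\mathsf D)e_{v_1}-t\int e_{v_0}\na\mathsf D\,e_{v_1}\wedge\na\mathsf D\,e_{v_2}.
\]
Multiply by $\psi\in C^\infty(\hat X)$, take the supertrace, and rotate the factors into the order in which they occur in $\Phi_t$. The two chiral parts of the quadratic term combine with weights $v$ and $1-v$. We find
\begin{equation}\label{psi}
\Str(\psi e^{-\mathbb A_t^2})_{[2]}-\Tr(\psi\Phi_t)=\Str([\mathsf D,\psi]\mathsf Te_1)+\mathcal R_t(\psi).
\end{equation}
In each term of $\mathcal R_t(\psi)$, one factor $e_v$ or $\na\mathsf D$ has been replaced by its commutator with $\psi$. By Duhamel's formula again, $[\psi,e_v]$ amounts to an insertion of $[\mathsf D^2,\psi]$. After integration by parts, the constant term of \eqref{psi} is therefore $\int_{\hat X}j(d\psi)$ for a locally determined vector density $j$. Letting $\psi$ tend to $\chi$ in this constant term gives $\ind-{\rm(I)}=\int_Nj(du)$, which is local.

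For product type we may compute $\int_Nj(du)$ on the cylinder, with $\psi=\psi(u)$ and $\int\psi'\,du=1$. The operators $e_v$, $R$, $\na\mathsf D$ and $\mathsf D\mathsf T+\mathsf T\mathsf D$ commute with $u\mapsto-u$. So $\LIM\mathcal R_t(\psi)$ is unchanged when $\psi$ is reflected. It is also a multiple of $\int\psi'\,du$, so it vanishes. Finally $[\mathsf D,\psi]\mathsf T=\psi'\,\mathrm{diag}(-T,T)$ contributes $-\mathsf t$. This proves \eqref{I}.

\medskip\noindent\underline{Term (II).} By Lemma \ref{class}, $\Omega_\mu\in\Ss^{1,1}$. By \eqref{V0}, $\Omega_0=\Omega(\hat C)$. So Lemma \ref{Z} gives ${\rm(II)}\doteq\Tr^\Lambda\Omega(\hat C)$.

\medskip\noindent\underline{Term (III).} Here $-\Qq_0V_0^+=C(1-\hat C)\na\hat C=C\,\na\hat C\,\hat C$. Its weighted trace is $\omega^{\hat C,C}$, since $C\hat C=\hat C$ is the identity of $\ran C$. By Lemmas \ref{Z} and \ref{rel}, ${\rm(III)}\doteq\Tr^\Lambda(\Omega(C)-\Omega(\hat C))$.

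\medskip
Add the three terms, and apply Lemma \ref{rel} to $R^{C,P}$ in \eqref{F}. Both Calder\'on projections cancel, leaving
\begin{equation}\label{modlocal}
F_\zeta(D_P)\doteq\ind+\Tr^\Lambda\Omega(P).
\end{equation}

\subsection{Proof of Theorem \ref{product}}\label{prodproof}

Assume that the family is of product type.

\subsubsection{Term (II) is the eta form}

Let $B$ be any admissible perturbation. Label an orthonormal eigenbasis by its eigenvalues $a,b$, with multiplicity, and put $\varkappa_a=(a^2+\mu^2)^{1/2}$. Insert \eqref{E} in the middle expression of \eqref{tt} and integrate over $u>0>u'$. The coefficient of $(\na B)_{ab}\wedge(\na B)_{ba}$ is
\[
\frac{(b+\varkappa_b)(a-\varkappa_a)}{4\varkappa_a\varkappa_b(\varkappa_a+\varkappa_b)^2}.
\]
Only its part antisymmetric in $a,b$ contributes. The numerator may therefore be replaced by $a\varkappa_b-b\varkappa_a$, or equally by $2a\varkappa_b$. Hence
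\begin{equation}\label{modes}
\Tr\pd_\mu^k\Omega^\circ_\mu=\sum_aR_{aa}\,\pd_\mu^k\frac a{2\varkappa_a}+\sum_{a,b}(\na B)_{ab}\wedge(\na B)_{ba}\,\pd_\mu^k\frac a{2\varkappa_a(\varkappa_a+\varkappa_b)^2}.
\end{equation}
The sums converge absolutely for large $k$.

On the other hand, Duhamel's formula gives
\[
\pi^{-1/2}\Tr_\sigma(\dot{\mathbb B}_te^{-\mathbb B_t^2})_{[2]}=-q(t)+\pd_t\big((\pi t)^{-1/2}\Tr(Te^{-tB^2})\big),
\]
where
\[
q(t)=\frac1{2\sqrt{\pi t}}\Big(\Tr(BRe^{-tB^2})+t\int_0^1v\Tr\big(Be^{-vtB^2}\na B\,e^{-(1-v)tB^2}\wedge\na B\big)dv\Big).
\]
Since
\[
\int_0^1\frac{v\,dv}{(v\varkappa_a^2+(1-v)\varkappa_b^2)^{3/2}}=\frac2{\varkappa_a(\varkappa_a+\varkappa_b)^2},
\]
the right side of \eqref{modes} is exactly $\int_0^\infty(\pd_\mu^ke^{-t\mu^2})\,q(t)\,dt$. The total derivative contributes $-\mathsf t$ to \eqref{eta}, because $\Tr T(e^{-tB^2}-e^{-tA^2})=O(t)$. By \eqref{mellin},
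\begin{equation}\label{etaZ}
\hat\eta(B)=-\Z(\Omega^\circ_\mu)-\mathsf t .
\end{equation}
In the example of \S\ref{surface}, the sum \eqref{modes} converges for $k=0$ and decays with $\mu$, so $\Z(\Omega_\mu^\circ)$ is its value at $\mu=0$.

By Lemma \ref{model}, $\Omega_\mu-\Omega_\mu^\circ$ is residual. In particular the continuation in \eqref{eta} exists. As in \eqref{V0}, $\Omega^\circ_0=\Omega(\Pi_B)$. So Lemma \ref{Z} gives $\hat\eta(B)\doteq-\Tr^\Lambda\Omega(\Pi_B)$, and Lemma \ref{rel} gives
\begin{equation}\label{etalocal}
\hat\eta_P\doteq-\Tr^\Lambda\Omega(P).
\end{equation}
The local terms here involve only symbols, so $\hat\eta_P$ is independent of $B$. These statements concern only boundary data. By the deformation of \S\ref{indexform}, they also hold for families not of product type.

From now on take $B=B_C$ and replace $\Lambda$ by $2|B|$, which commutes with $C$. Then $\Omega_0=\Omega_0^\circ$, so Lemma \ref{Z} and \eqref{etaZ} give ${\rm(II)}=-\hat\eta(B)-\mathsf t$.

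\subsubsection{Term (III) vanishes}

The families $\Qq_\mu V_\mu^+$ and $\Qq_\mu^\circ V^{+\circ}_\mu$ vanish at $\mu=0$ and differ by a residual family. So they have the same $\Z$. In the second family every factor except $\na B$ is a matrix of functions of $B$. Hence
\[
\Tr\pd^k_\mu(\Qq_\mu^\circ V_\mu^{+\circ})=\Tr\big(\na B\,f_\mu(B)\big),
\]
with $f_\mu$ a scalar function, smooth on $\mathbb R\setminus0$ and a symbol of order $-k-1$ at infinity. This equals $d\Tr F_\mu(B)$, where $F_\mu'=f_\mu$ on $\mathbb R\setminus0$ and $F_\mu(\pm\infty)=0$. It is closed, so ${\rm(III)}=0$.

By \eqref{three} and \eqref{I}, $d\beta=\ind-\hat\eta(B_C)$. Thus \eqref{F} becomes
\[
F_\zeta(D_P)=\ind-\hat\eta_P+d\vartheta_P .
\]

\subsubsection{The residue term}

On the half-cylinder, $\gamma g^\circ_\mu$ vanishes on the positive modes of $B$. On the negative modes $\Delta^\circ$ has the Dirichlet condition. Hence
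\[
\gamma g_\mu^\circ f=-(1-C)\int_0^\infty e^{-u\varkappa}f(u)\,du,\qquad K^\circ=e^{-u|B|}C .
\]
It follows that
\begin{equation}\label{gL}
\gamma g^\circ_\mu L^\circ=W_\mu Q-|B|\varkappa^{-1}(1-C)\na P\,(1-Q),
\end{equation}
where $W_\mu=(1-C)\int_0^\infty e^{-u\varkappa}\na B\,e^{-u|B|}du\;C$. Differentiating $[B,C]=0$ shows that
\[
W_0=\na C\,C,\qquad\varkappa W_\mu+W_\mu|B|=|B|W_0+W_0|B| .
\]
So \eqref{gL} agrees with \eqref{GL} at $\mu=0$. By Lemmas \ref{Z} and \ref{model}, it may be used to compute $\Z(\gamma g_\mu L)$.

Let $\mathcal NW=|B|^{-1}W|B|-W=(e^{-\delta}-1)W$ and $\varrho=|B|(\varkappa+|B|)^{-1}$. The last equation reads $(1+\varrho\mathcal N)W_\mu=\varrho(2+\mathcal N)W_0$, whence
\[
W_\mu=\sum_{j<n}(-\varrho\mathcal N)^j\varrho(2+\mathcal N)W_0+(-\varrho\mathcal N)^nW_\mu .
\]
The operation $\mathcal N$ lowers order by one. So the $k$th $\mu$-derivative of the remainder has trace norm $O(\langle\mu\rangle^{-k-\epsilon})$ for some $\epsilon>0$, and the remainder contributes only its trace at $\mu=0$. Up to order $\mathcal N^n$, the sum is the Taylor expansion at $x=1$ of
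\[
f_x(\mu/|B|)\,W_0,\qquad f_x(\mu)=\frac{1+x}{\sqrt{1+\mu^2}+x},\qquad x=1+\mathcal N .
\]
The factor $|B|\varkappa^{-1}$ in \eqref{gL} is $f_0(\mu/|B|)$. Now $\Mm f_x(0)=1$, and
\[
\pd_z\Mm f_x(0)=\int_0^\infty f_x'(\mu)\log\mu\,d\mu=-\frac{1+x}2\int_1^\infty\frac{\log(v^2-1)}{(v+x)^2}\,dv=-\log2-h(x),
\]
with $h(x)=\frac x{x-1}\log\frac{1+x}2$. Thus $\Mm[f_x(\mu/|B|)]=\Lambda^{-z}(1-zh(x)+O(z^2))$. Since $h(0)=0$ and $h(e^{-x})=H(x)$,
\[
\Z(\gamma g_\mu L)=\Tr^\Lambda(\gamma GL)-\res\big((H(\delta)\na C)\,Q\big).
\]
Combining this with \eqref{comm}, \eqref{defect} and $\delta C=0$ shows that $\vartheta_P$ is \eqref{theta}.

For $P=C$ we have $Q=C$, and \eqref{theta} vanishes because $\delta C=0$ and $C\,\na C\,C=0$. By Proposition \ref{conn} it vanishes whenever $P-C$ has order $\le-n$. \qed

\subsection{Proof of Theorem \ref{general}}

Consider the family over $Y\times[0,1]$ from \S\ref{indexform}. The projection $P$ is well-posed for every $\rho$, since $c$ depends only on $A$. By \eqref{modlocal} and \eqref{etalocal}, the zeta curvature of this family is
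\[
\widetilde{\mathsf{ind}}-\hat\eta_P+\ell,
\]
with $\ell$ local and $\hat\eta_P$ pulled back from $Y$. A curvature form is closed, so \eqref{tau} gives
\[
\tau=\int_0^1\iota_{\pd_\rho}d\ell\,d\rho=\ell|_{\rho=1}-\ell|_{\rho=0}-d\int_0^1\iota_{\pd_\rho}\ell\,d\rho .
\]
By Theorem \ref{product}, $\ell|_{\rho=0}=d\vartheta^0$, where $\vartheta^0$ is \eqref{theta} for the product family. So \eqref{main} holds with
\[
\vartheta=\vartheta^0+\int_0^1\iota_{\pd_\rho}\ell\,d\rho .
\]
Near the boundary the deformation is $u\mapsto\rho u$. Hence $\vartheta$ depends only on jets of the original data, and is a globally defined local form. \qed

\subsection{Proof of Theorem \ref{sharp}}

Let $X=[0,1]\times(\mathbb R/2\pi\mathbb Z)^{n-1}$, $Y=\mathbb R^2\ni(r,y)$, $\na=d$ and $\mathsf T=0$. Choose anticommuting Hermitian involutions $\varepsilon_1,\dots,\varepsilon_n$. Let $A(y)$ be the constant coefficient operator with symbol
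\[
a=\xi_1(\varepsilon_1\cos y+\varepsilon_n\sin y)+\sum_{1<j<n}\xi_j\varepsilon_j .
\]
A dot denotes $\pd_y$. Then $a^2=|\xi|^2$, and $\dot c=\dot a/(2|\xi|)$ is not identically zero.

We need one computation. Suppose $\Pi(y)$ and $P(r,y)$ are orthogonal projections with $P=\Pi+r(W+W^*)+O(r^2)$, where $W=\Pi W(1-\Pi)$. The projection onto $\ran\Pi$ along $\ker P$ is $\Pi+rW+O(r^2)$. Differentiating $W\Pi=0=\Pi W^*$, we obtain
\[
\omega^{\Pi,P}=\big(r\Tr^\Lambda(W\dot\Pi-\dot\Pi W^*)+O(r^2)\big)dy+O(r)\,dr .
\]
Therefore
\begin{equation}\label{first}
R^{\Pi,P}=\Tr^\Lambda(W\dot\Pi-\dot\Pi W^*)\,dr\wedge dy\qquad\text{at }r=0 .
\end{equation}

\medskip\noindent\underline{Part (a).} Take $D=\pd_u+A(y)$, $\Lambda=2|B_C|$ and $W=C\dot C\Lambda^{1-n}$. Let $P$ be the orthogonal projection with the same kernel as $Q=C+rW$. Then $P-C$ has order $1-n$.

The 2-forms $F_\zeta(D_C)$, $\ind$ and $\hat\eta(B_C)$ vanish, being pulled back from the $y$-axis. The operator $W\dot C-\dot CW^*$ is zero, so $R^{C,P}=0$ at $r=0$. In \eqref{theta}, $\delta P$ and $\delta Q$ have order $-n$, so
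\[
\vartheta=-\tfrac12\,r\,\res(\dot CC\dot C\Lambda^{1-n})\,dy .
\]
This residue is a positive multiple of the integral of $\mathrm{tr}(\dot c\,c\,\dot c)$ over the cosphere bundle, which is positive. Hence $F_\zeta(D_P)=d\vartheta\ne0$ at $r=0$, where the right sides of \eqref{scott} and \eqref{nose} vanish.

\medskip\noindent\underline{Part (b).} Take $D=\pd_u+A(y+ru^{n-1}\phi(u))$ and $P=C$. Taking adjoints in Duhamel's formula shows that $\ind$ and $\tau$ are imaginary. So is $\hat\eta_C$ at $r=0$: choose $B=B_C|_{r=0}$ and use \eqref{first}. It suffices to show that $\re F_\zeta(D_C)\ne0$ at $r=0$.

Let $\Delta_+=D_C^*D_C$. We have $\Delta^{-1}=G^*G$ and $\na G=-G\Theta_C-m_\phi C\,\na C\,\gamma G$. For large real $s$ it follows that
\[
\frac1{2s}\,d\Tr\Delta^{-s}=-\re\Tr(\Theta_C\Delta^{-s})-\re\Tr(\gamma\Delta_+^{-s}m_\phi C\,\na C).
\]
Therefore
\[
\re F_\zeta(D_C)=-d\re\Z(U_\mu\na C),\qquad U_\mu=-\mu^2\gamma(\Delta_++\mu^2)^{-1}m_\phi C .
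\]
Applying $(1-\Qq_\mu)\Tt^+_\mu\Dd_\mu=(1-\Qq_\mu)\gamma$ to $(m_\phi Cf,0)$ gives $U_\mu=(\gamma g_\mu Dm_\phi-(1-\Qq_\mu)_{11})C$. This lies in $\Ss^{0,1}$ by Lemma \ref{class}. As $U_0=0$, formula \eqref{hol} gives
\begin{equation}\label{U}
\Z(U_\mu\na C)=-\res\Big(\int_0^\infty U_\mu\,\frac{d\mu}\mu\ \na C\Big).
\end{equation}

Only the symbol of $U_\mu$ is needed. We compute it on one Fourier mode, on the half-line, with $\phi=1$. Put $\nu=(|\xi|^2+\mu^2)^{1/2}$. The adjoint of $-\mu^{-2}U_\mu$ sends $f$ to $C\int_0^\infty v\,du$, where $v$ decays and
\[
(-\pd_u^2+\nu^2)v=(\pd_uA_u)v,\qquad C\gamma v=0,\qquad(1-C)(\gamma Dv+f)=0 .
\]
At $r=0$ the solution is $v=(\nu+|\xi|)^{-1}e^{-\nu u}(1-c)f$. Integrating the equation against $1-e^{-\nu u}$ and using $C\gamma v=0$ gives
\[
C\int_0^\infty v\,du=\frac C{\nu^2}\int_0^\infty(1-e^{-\nu u})(\pd_uA_u)v\,du
=r\,\frac{(n-1)!\,(1-2^{1-n})}{\nu^{n+1}(\nu+|\xi|)}\,c\,\dot af+O(r^2).
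\]
The product end $u=1$ contributes nothing. So the integral $-\int U_\mu\,d\mu/\mu$ has symbol $r\,b_n|\xi|^{-n}\dot a\,c+O(r^2)$ with $b_n>0$. Since $\mathrm{tr}(\dot a\,c\,\dot c)\ge0$ is not identically zero, \eqref{U} equals $(br+O(r^2))\,dy+O(r)\,dr$ with $b>0$. Thus $\re F_\zeta(D_C)=-b\,dr\wedge dy\ne0$ at $r=0$. \qed

\appendix
\section{Boundary Operators with a Parameter}

\subsection{Proof of Lemma \ref{class}}

The differential operator $\Dd_\mu$ is invertible and elliptic with parameter $\mu\ge0$. We use the following standard consequence \cite{G1,GS,G2}: $\Kk^\pm_\mu$ and $(\Tt^\pm_\mu)^*$ are strongly polyhomogeneous Poisson operators of order zero. That is, modulo smooth kernels rapidly decreasing in $\mu$, they are given in the collar by $u$-dependent symbols $p\sim\sum p_j$ on $N$ satisfying
\begin{equation}\label{poisson}
\Big|\pd_u^l\pd_{y,w}^\beta\pd_{\xi,\mu}^\alpha\Big(p-\sum_{j<J}p_j\Big)\Big|\lesssim\kappa^{l-J-|\alpha|}(1+|u|\kappa)^{-q}\qquad\text{for all }q .
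\end{equation}
For $|(\xi,\mu)|\ge1$, $p_j$ is homogeneous of degree $-j$ under $(u,\xi,\mu)\mapsto(u/t,t\xi,t\mu)$. It is determined by a finite jet of $D$ at the boundary.

\medskip\noindent\emph{The Calder\'on projection.} Put $u=0$ in \eqref{poisson}. The principal symbol of $\Cc_\mu$ is $\frac12(1+\mathsf e)$, where
\[
\mathsf e=\nu^{-1}\begin{pmatrix}a&\mu\\\mu&-a\end{pmatrix},\qquad\nu=(|\xi|^2+\mu^2)^{1/2}.
\]
The entries of $\mathsf e-\sigma$ are $\pm a/\nu$ and $-|\xi|^2/(\nu(\nu+\mu))$. These satisfy the estimates of $\Ss^{0,1}$, and by \eqref{poisson} so do the lower-order terms.

\medskip\noindent\emph{The compositions with $\Tt_\mu^\pm$.} Let $L$ be one of $\na D\,\Kk_\mu^\pm$, $\na D\,K$ and $Dm_\phi$. In the collar, $L$ has a $u$-dependent symbol with an expansion in homogeneous terms of degrees $1-j$. The derivative $\pd^\beta_{y,w}\pd_\xi^\alpha\pd_\mu^k$ of its $J$th remainder is bounded by
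\[
\langle\xi\rangle^{1-J-|\alpha|}\kappa^{-k}(1+|u|\kappa)^{J}.
\]
This follows from \eqref{poisson} and Taylor's formula in $u$. For $\na D\,\Kk^\pm_\mu$ it uses that $\pd_u$ occurs in $\na D$ only as $u\pd_u$.

Now compose on $N$ with the symbol of $\Tt^\pm_\mu$ for fixed $u$, and integrate in $u$. Since $\int_0^\infty(1+u\kappa)^{-2}du=\kappa^{-1}$, the result satisfies the estimates of $\Ss^{0,1}$. Extending the integrals of the homogeneous terms to the half-line costs $O(\kappa^{-\infty})$ and gives terms of degrees $-j$.

\medskip\noindent\emph{The projection $\Qq_\mu$.} Put $\Jj_\mu=\Cc_\mu+\Pp-1$ and $\mathcal F=2\Pp-1$. Let $\mathsf f=\mathrm{diag}(a,-a)/|\xi|$. The principal symbol $\frac12(\mathsf e+\mathsf f)$ of $\Jj_\mu$ is Hermitian, with square $\frac12(1+|\xi|/\nu)\ge\frac12$. So there is $\mathcal E\in\Ss^{0,0}$ with $\mathcal E\Jj=1-W$ and $\Jj\mathcal E=1-W'$, where $W,W'$ are smoothing members of $\Ss^{0,0}$.

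We next show that every $\Jj_\mu$ is invertible. Since $\Cc_0=\hat C\oplus(1-\hat C^*)$ and $(\hat C+C-1)^2=1$, we have $\Jj_0^2=1$. So $\Jj_\mu$ has index zero for all $\mu$. Its kernel is
\[
(\ran\Cc_\mu\cap\ker\Pp)\oplus(\ker\Cc_\mu\cap\ran\Pp).
\]
If $\Dd_\mu(f_1,f_2)=0$ on $X$ or on $X^-$, Green's formula gives
\[
\langle\gamma f_1,\gamma f_2\rangle=\pm\mu(\|f_1\|^2+\|f_2\|^2).
\]
The left side vanishes for data in $\ker\Pp$ or in $\ran\Pp$. Hence the kernel is zero for $\mu>0$.

The operator $\Jj_\infty=\frac12(\sigma+\mathcal F)$ has square $\frac12$, and $\Jj_\mu-\Jj_\infty\in\Ss^{0,1}$ tends strongly to zero as $\mu\to\infty$. Suppose $\|f_i\|=1$ and $\Jj_{\mu_i}f_i\to0$, with $\mu_i\to\infty$ and convergent base points. Then $f_i-W_{\mu_i}f_i\to0$, so a subsequence converges to a unit vector in $\ker\Jj_\infty$. This is impossible. Thus $\Jj_\mu^{-1}$ is uniformly bounded on $L^2$, and by differentiation $\|\pd_y^\beta\pd_\mu^k\Jj_\mu^{-1}\|\lesssim\langle\mu\rangle^{-k}$. Consequently
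\[
\Jj^{-1}=\mathcal E+W\mathcal E+W\Jj^{-1}W'\in\Ss^{0,0},\qquad
\Jj^{-1}-\Jj_\infty^{-1}=\Jj^{-1}(\Jj_\infty-\Jj)\Jj_\infty^{-1}\in\Ss^{0,1}.
\]
Finally $\Jj\Cc=\Pp\Cc=\Pp\Jj$ shows that $\Qq=\Jj^{-1}\Pp$ is the required projection, and $\Jj_\infty^{-1}\Pp=(1+\sigma)\Pp$. \qed

\subsection{Proof of Lemma \ref{model}}

Let $\mathcal H^l$ be the space of sections on $\hat X$ which remain in $L^2$ under at most $l$ derivatives along vector fields tangent to $N$. Below, a bound $O(\mu^{-p})$ means $O(\langle\mu\rangle^{-p-k})$ for every derivative $\pd_y^\beta\pd_\mu^k$ and every $l$.

Commutators of $\Dd_\mu^{-1}$ with vector fields are again of order $-1$ with parameter. So $\Dd_\mu^{-1}=O(\mu^{-1})$ on $\mathcal H^l$. By the inequality $\|\gamma f\|^2\lesssim\|f\|\,\|f\|_{H^1}$, also $\gamma\Dd_\mu^{-1}=O(\mu^{-1/2})$ from $\mathcal H^l$ to $H^l(N)$.

Choose $\psi(u)$ supported in the two-sided collar and equal to $1$ near $0$. Then
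\[
\Dd_\mu\psi E_\mu=\gamma^*+W_\mu,\qquad W_\mu=\big(\psi'+\psi\,\mathrm{diag}(A-B,B-A)\big)E_\mu .
\]
By \eqref{E}, and because $A-B$ is smoothing, $W_\mu=O(\mu^{-1/2})$ from $H^{-l}(N)$ to $\mathcal H^l$. Hence
\[
\Dd_\mu^{-1}\gamma^*-\psi E_\mu=-\Dd_\mu^{-1}W_\mu=O(\mu^{-3/2}):\ H^{-l}(N)\to\mathcal H^l .
\]
Its boundary value $\Cc_\mu-\Cc_\mu^\circ$ is $O(\mu^{-1})$ from $H^{-l}(N)$ to $H^l(N)$, so it is residual. The same argument for $\Dd_\mu^*$ shows that $\Tt_\mu^\pm-\Tt_\mu^{\pm\circ}\psi=O(\mu^{-3/2})$ from $(\mathcal H^l)^*$ to $H^l(N)$.

Let $L$ be one of $\na D\,\Kk_\mu^\pm$, $\na D\,K$ and $Dm_\phi$. Then $L=O(1)$ from $H^{1-l}(N)$ to $(\mathcal H^l)^*$, and $L-\psi L^\circ=O(1)$ from $H^{-l}(N)$ to $\mathcal H^l$ in the first two cases. Writing
\[
\Tt L-\Tt^\circ\psi^2L^\circ=(\Tt-\Tt^\circ\psi)L+\Tt^\circ\psi(L-\psi L^\circ)
\]
shows that the left side is residual with $\epsilon=\frac12$. In the third case $L-\psi L^\circ$ is a tangential differential operator vanishing near $u=0$, and the factor $e^{-|u|\varkappa}$ in $\Tt^\circ$ gives the same conclusion. That factor also allows us to remove $\psi^2$.

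If $\Pi_B=C$, then $\Qq-\Qq^\circ=(\Jj^\circ)^{-1}(\Cc^\circ-\Cc)\Jj^{-1}\Pp$. This is residual because $(\Jj^\circ)^2=\frac12(1+|B|\varkappa^{-1})$ has an inverse which is $O(1)$ on every Sobolev space. \qed

\begin{thebibliography}{99}

\bibitem{BGV} Berline, N., Getzler, E., Vergne, M.: 1992, `Heat Kernels and Dirac Operators', Springer.

\bibitem{BC} Bismut, J.-M., Cheeger, J.: 1990, `Families index for manifolds with boundary, superconnections and cones' I, II, J. Funct. Anal. {\bf 89} and {\bf 90}.

\bibitem{BF} Bismut, J.-M., Freed, D.S.: 1986, `The analysis of elliptic families' I, II, Comm. Math. Phys. {\bf 106} and {\bf 107}.

\bibitem{BW} Boo\ss-Bavnbek, B., Wojciechowski, K.P.: 1993, `Elliptic Boundary Problems for Dirac Operators', Birkh\"auser.

\bibitem{Gi} Gilkey, P.B.: 1993, `On the index of geometrical operators for Riemannian manifolds with boundary', Adv. Math. {\bf 102}.

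\bibitem{G1} Grubb, G.: 1996, `Functional Calculus of Pseudodifferential Boundary Problems', 2nd ed., Birkh\"auser.

\bibitem{G2} Grubb, G.: 1999, `Trace expansions for pseudodifferential boundary problems for Dirac-type operators and more general systems', Ark. Mat. {\bf 37}, 45--86.

\bibitem{GS} Grubb, G., Seeley, R.: 1995, `Weakly parametric pseudodifferential operators and Atiyah--Patodi--Singer boundary problems', Invent. Math. {\bf 121}, 481--529.

\bibitem{MP} Melrose, R.B., Piazza, P.: 1997, `Families of Dirac operators, boundaries and the $b$-calculus', J. Diff. Geom. {\bf 46}.

\bibitem{MiP} Mickelsson, J., Paycha, S.: 2006, `Renormalised Chern--Weil forms associated with families of Dirac operators', arXiv:math/0607148.

\bibitem{N} Nelson, C.: 2026, `The adiabatic $b$-calculus and the global anomaly formula on manifolds with boundary', arXiv:2610.16938.

\bibitem{PR} Paycha, S., Rosenberg, S.: 2000, `Curvature on determinant bundles and first Chern forms', arXiv:math/0009172.

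\bibitem{PS} Paycha, S., Scott, S.: 2007, `A Laurent expansion for regularized integrals of holomorphic symbols', Geom. Funct. Anal. {\bf 17}, 491--536.

\bibitem{P} Piazza, P.: 1996, 1998, `Determinant bundles, manifolds with boundary and surgery' I, II, Comm. Math. Phys. {\bf 178} and {\bf 193}.

\bibitem{Q} Quillen, D.: 1985, `Determinants of Cauchy--Riemann operators over a Riemann surface', Funct. Anal. Appl. {\bf 19}.

\bibitem{S} Scott, S.: 2007, `Eta forms and determinant lines', arXiv:0712.2230.

\bibitem{S2} Scott, S.: 2002, `Eta forms and the Chern character', arXiv:math/0211355.

\bibitem{Se} Seeley, R.T.: 1969, `Topics in pseudo-differential operators', CIME (Stresa 1968), Cremonese, 167--305.

\end{thebibliography}
\end{document}
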